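\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tch}{\tau_{\rm ch}}
\journal{Physics Letters B}

\begin{document}
\begin{frontmatter}

\title{Sharp bounds on the ratio of bulk to shear viscosity
in a quasigluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of bulk to shear viscosity of a quasiparticle plasma is usually
described by fits in the conformality measure $\Delta=1/3-v_s^2$, or by
expansions at small and large mass. We derive bounds that hold at every
temperature and for every thermal mass $m(T)$. For the gluon plasma with a
relaxation time $\tau\propto E^\gamma$, $0\le\gamma\le2$, we prove
$2\Delta(1-3v_s^2)\le\zeta/\eta\le2\Delta(1-3v_s^2\,d\ln m/d\ln T)$.
Both bounds are sharp. Multiplied by explicitly defined ratios of relaxation
times, both remain valid for an arbitrary collision term. We also obtain
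lower bounds for plasmas with quarks and for more general momentum
dependences of $\tau$. For the above power laws, Buchel's bound can hold only
where the mass decreases with temperature, and a sum rule excludes a linear
law that persists to high temperatures.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Hydrodynamic descriptions of the quark-gluon plasma produced in heavy-ion
collisions need the bulk viscosity $\zeta$ along with the shear viscosity
$\eta$. Neither is easily computed from QCD near the transition temperature
$T_c$, whereas the sound velocity $v_s$ is well known from the lattice.
Relations between $\zeta/\eta$ and the conformality measure
$\Delta=1/3-v_s^2$ are therefore widely used. For radiation coupled to
matter, Weinberg found~\cite{Weinberg}
\begin{equation}\label{weinberg}
 \zeta/\eta=15\,\Delta^2 ,
\end{equation}
and the ratio is quadratic in $\Delta$ in weakly coupled QCD as
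well~\cite{ADM,Dusling}. Holographic plasmas suggested instead the bound
\begin{equation}\label{buchel}
 \zeta/\eta\ge2\Delta ,
\end{equation}
which was conjectured by Buchel~\cite{Buchel08} and is now known to have
exceptions~\cite{Buchel12}.

Bluhm, K\"ampfer and Redlich~\cite{BKR} studied the ratio for gluons with a
thermal mass $m(T)$ and a momentum independent relaxation time. For one
parametrization of $m(T)$ they found numerically a linear behaviour near $T_c$
and agreement with Eq.~(\ref{weinberg}) at higher temperatures.
Eq.~(\ref{buchel}) was satisfied only below about $1.15\,T_c$, and they asked
how a momentum dependent relaxation time would affect this comparison.

Linear and quadratic fits have since been made with quarks
included~\cite{MS}. Relaxation times $\tau\propto E^\gamma$ were made
compatible with the conservation laws and applied to
constant~\cite{Dash} and thermal~\cite{Rocha,Mukherjee} masses. The scaling
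with $\Delta$ is understood analytically in two limits. For $m\ll T$ it
depends on the statistics and on $\gamma$, with an infrared enhancement for
bosons~\cite{Czajka,Dash}. For $m\gg T$ a single species has
$\zeta/\eta\to6\Delta^2$~\cite{Dash,Rocha}. Beyond the relaxation time
approximation, $\zeta$ has been computed for specific interactions, and in
scalar theory and the pion gas it is controlled by number changing
reactions~\cite{JY,LuMoore,Dusling}. There are also rigorous upper bounds on
viscosities in terms of the relaxation gap~\cite{Gavassino}. We are not aware
of a proven kinetic counterpart of Eq.~(\ref{buchel}).

In this work we establish such a counterpart. We show that the asymptotic
value $6\Delta^2$ is a lower bound at all masses, for any mixture of bosons
and fermions and any $\gamma\le2$. For the gluon plasma we add a sharp upper
bound, and we extend both bounds to an arbitrary collision term. No
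parametrization of $m(T)$ and no expansion in $m/T$ enters. The model of
Ref.~\cite{BKR} is a special case, and its linear regime turns out to be
different in nature from the holographic one.

\section{Effective Kinetic Theory}

We consider species $i$ with degeneracies $d_i$, masses $m_i(T)>0$ and
energies $E=(\vec p^{\,2}+m_i^2)^{1/2}$, at vanishing chemical potentials. The
gluon plasma has one bosonic species, whose index is dropped. We write
\begin{equation}
 x=\vec p^{\,2},\qquad y=\frac{x}{E},\qquad u=\frac{x}{E^2},\qquad
 z=\frac mT,\qquad a_i=T^2\frac{dm_i^2}{dT^2}.
\end{equation}
Let $g=n(1\pm n)$, where $n$ is the Bose or Fermi function, and let
$\av{\cdot}_i$ be the normalized average with weight $g_i\,d^3p$. A scalar
product is defined by
\begin{equation}
 (\phi,\psi)=\sum_iN_i\av{\phi\psi}_i ,\qquad
 N_i=\frac{d_i}{T}\int\frac{d^3p}{(2\pi)^3}\,g_i .
\end{equation}

For a deviation $g\phi$ from local equilibrium, the linearized collision term
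is $-g\,C\phi$. By an arbitrary collision term we mean any symmetric,
non-negative, rotationally invariant operator $C$ that annihilates $E$ and
$\vec p$ and gives a finite, non-zero $\eta$. The first order solution of the
Boltzmann-Vlasov equation~\cite{JY,ADM,CK} gives $\zeta=(S,C^{-1}S)$ and
$\eta=(X,C^{-1}X)$, or equivalently
\begin{equation}\label{var}
 \zeta=\sup_\phi\{2(S,\phi)-(\phi,C\phi)\},\qquad
 \eta=\sup_\phi\{2(X,\phi)-(\phi,C\phi)\},
\end{equation}
with the sources
\begin{equation}\label{source}
 S_i=\frac{\Delta\,x-v_s^2\,(m_i^2-a_i)}{E},\qquad X=\frac{p_1p_2}{E}.
\end{equation}

Thermodynamic consistency gives the entropy density $s$ its ideal gas
form~\cite{QPM}, so that $3Ts=\sum_iN_i\av{x}_i$ and
$T^2ds/dT=\sum_iN_i\av{E^2-a_i}_i$. We assume $ds/dT>0$. The relation
$v_s^2=d\ln T/d\ln s$ is then equivalent to the familiar solvability condition
\begin{equation}\label{orth}
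 (S,E)=0 .
\end{equation}

Three time scales of $C$ will be needed. The shear relaxation time is
\begin{equation}
 \tau_\eta=\frac{\eta}{G_\infty},\qquad
 G_\infty=(X,X)=\frac1{15}\sum_iN_i\av{y^2}_i .
\end{equation}
The other two follow from the rate
$\Gamma[\phi]=(\phi,C\phi)/(\phi_\perp,\phi_\perp)$, where $\phi_\perp$ is the
part of $\phi$ orthogonal to $E$. Its infimum over isotropic $\phi$ defines
$1/\tau_0$, so that $\tau_0$ is the longest scalar relaxation time. Its maximum
over those $\phi$ which are constant for each species defines $1/\tch$, the
fastest rate of chemical equilibration. We take $\tch$ finite and non-zero.
Elastic collisions do not contribute to it. For gluons,
\begin{equation}\label{tch}
 \frac1\tch=\frac{\sum_r(\delta n_r)^2R_r}{T\,(1_\perp,1_\perp)},\qquad
 (1_\perp,1_\perp)=\frac{NV}{\av{E^2}},\qquad V=\av{E^2}-\av{E}^2 ,
\end{equation}
where reaction $r$ changes the gluon number by $\delta n_r$ and proceeds in
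each direction at the equilibrium rate $R_r$ per volume.

In the conserving relaxation time approximation~\cite{Rocha,Mukherjee},
$(\phi,C\phi)$ is the minimum of $(\psi,\psi/\tau)$ over all
$\psi=\phi-\lambda_0E-\vec\lambda\cdot\vec p$. Both sources are orthogonal to
$E$ and $\vec p$. Hence, for any functions $\tau_i(E)>0$,
\begin{equation}\label{rta}
 \zeta=(S,\tau S),\qquad \eta=\frac1{15}\sum_iN_i\av{\tau y^2}_i .
\end{equation}
These are the expressions used in Refs.~\cite{BKR,MS}. A common constant
$\tau$ gives $\tau_\eta=\tch=\tau_0=\tau$.

\section{Ratio of Bulk to Shear Viscosity}

For the gluon plasma, Eq.~(\ref{orth}) reads
\begin{equation}\label{key}
 v_s^2\,(m^2-a)=\Delta\,c ,\qquad c\equiv\av{x}.
\end{equation}
The bulk source is thus $S=\Delta\,(x-c)/E$. For every collision term and
every temperature it follows that
\begin{equation}\label{factor}
 \zeta/\eta=\kappa\,\Delta^2 ,
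\end{equation}
where $\kappa$ is fixed by $m$, $T$ and $C$, with no reference to $dm/dT$. In
the relaxation time approximation,
\begin{equation}\label{kappa}
 \kappa=15\,\frac{\av{\tau\,(x-c)^2/E^2}}{\av{\tau\,x^2/E^2}} .
\end{equation}

Our main result is that the gluon plasma obeys, for an arbitrary collision
term,
\begin{equation}\label{main}
 2\Delta\,(1-3v_s^2)\,\frac{\tch}{\tau_\eta}\;\le\;\frac\zeta\eta\;\le\;
 2\Delta\left(1-3v_s^2\,\frac{d\ln m}{d\ln T}\right)\frac{\tau_0}{\tau_\eta}.
\end{equation}
For $\tau\propto E^\gamma$ with $0\le\gamma\le2$, the bounds hold without the
ratios of times and are strict for $\Delta\neq0$,
\begin{equation}\label{mainrta}
 2\Delta\,(1-3v_s^2)\;<\;\frac\zeta\eta\;<\;
 2\Delta\left(1-3v_s^2\,\frac{d\ln m}{d\ln T}\right).
\end{equation}
By Eq.~(\ref{key}) and $a/m^2=d\ln m/d\ln T$, Eq.~(\ref{mainrta}) is the same
as
\begin{equation}\label{kbounds}
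 6<\kappa<6\,(1+c/m^2).
\end{equation}
For any mixture of bosons and fermions with unrelated functions $m_i(T)$, we
find
\begin{align}
 \zeta/\eta&\ge6\,\Delta^2
 &&\text{for }\tau_i=t_i(T)\,E^{\gamma_i},\ \gamma_i\le2,\label{mixrta}\\
 \zeta/\eta&\ge\frac{16}{3}\,\Delta^2\,\frac{\tch}{\tau_\eta}
 &&\text{for an arbitrary collision term.}\label{mixfull}
\end{align}
We first treat the relaxation time approximation, then the general collision
term, and finally discuss the consequences.

The lower bounds rest on a sign change argument of a kind familiar from moment
inequalities~\cite{Karlin}. Let $q(x)$ have the signs $+,-,+$ on three
consecutive intervals covering $x>0$, and let it be orthogonal to $1$ and $x$
with the weight $x^{1/2}e^{-x}$. If $W(x)$ is log-convex, meaning that $\ln W$
is convex, then
\begin{equation}\label{sign}
 \int_0^\infty dx\,x^{1/2}\,q(x)\,W(x)\ge0 .
\end{equation}
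Indeed, $e^xW$ is convex. Subtracting from it the chord through the two points
where $q$ changes sign leaves the integral unchanged and makes the integrand
non-negative. The inequality is strict if $\ln W$ is strictly convex.

The thermal weights have this property, because
\begin{equation}
 -\frac{d\ln g}{dx}=\frac{b(E)}{2TE},\qquad
 b=\begin{cases}\coth(E/2T)&\text{for bosons,}\\
 \tanh(E/2T)&\text{for fermions,}\end{cases}
\end{equation}
and $b/E$ decreases strictly. Take $W=\omega g$ with $\omega(x)$ log-convex,
and choose the unit of $x$ such that its mean with the weight $x^{1/2}W$ is
$3/2$. The polynomial $q=(x-\frac32)^2-\frac25x^2
=\frac35(x^2-5x+\frac{15}4)$ meets the above conditions, so the variance of
$x$ exceeds $2/5$ of its second moment. Thus, for every constant $x_0$,
\begin{equation}\label{moment}
 \av{\omega\,(x-x_0)^2}>\tfrac25\av{\omega\,x^2}.
\end{equation}
For $\gamma_i\le2$ the function $\omega=\tau_i/E^2$ is log-convex in $x$.
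Applying Eq.~(\ref{moment}) to each species in Eq.~(\ref{rta}), with
$x_0=v_s^2(m_i^2-a_i)/\Delta$, gives $\zeta>6\Delta^2\eta$ for $\Delta\ne0$.
This proves Eq.~(\ref{mixrta}) and the left side of Eq.~(\ref{kbounds}). The
proof covers all $\tau_i$ for which $\tau_i/E^2$ is log-convex.

For the upper bound we need some moment relations. Integrating
$\nabla_p\cdot(\vec p\,fg)$ over momenta gives, for functions $f(E)$,
\begin{equation}\label{parts}
 \av{y\,b\,f}=T\av{3f+y\,df/dE}.
\end{equation}
The same identity, with $b=1$ and $T\to\theta$, holds for the average
$[\cdot]_\theta$ with the Boltzmann weight $e^{-E/\theta}d^3p$. Note that
$dy/dE=1+m^2/E^2$ lies between $1$ and $2$. The choices $f=1,E,y,x,E^2$ and
$xE$ then yield, in turn,
\begin{equation}\label{boltz}
\begin{aligned}
 &[y]_\theta=3\theta,&&[x]_\theta=3\theta\,([E]_\theta+\theta),\\
 &[y^2]_\theta\le15\theta^2,&&[xy]_\theta=5\theta\,[x]_\theta,\\
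 &[xE]_\theta=\theta\,(3m^2+5[x]_\theta),\qquad
 &&[x^2]_\theta=15\theta^2(m^2+2[x]_\theta).
\end{aligned}
\end{equation}
In particular, the covariance of $E$ and $y$ is $3\theta^2$. By the bounds on
$dy/dE$ it lies between one and two times the variance of $E$, which equals
$\theta^2d[E]_\theta/d\theta$. Therefore
\begin{equation}\label{heat}
 \tfrac32\le d[E]_\theta/d\theta\le3,\qquad
 m+\tfrac32\theta\le[E]_\theta\le m+3\theta .
\end{equation}
For gluons, $g=\sum_{k\ge1}k\,e^{-kE/T}$, so that
\begin{equation}\label{mix}
 \av{f}=\sum_{k\ge1}w_k\,[f]_{T/k},\qquad w_k\propto K_2(kz),\qquad
 \sum_kw_k=1 .
\end{equation}

The right side of Eq.~(\ref{kbounds}) is equivalent to
\begin{equation}\label{Q}
 \av{\tau\,Q/E^2}>0,\qquad Q(x)=2(m^2+c)\,x^2-5m^2(x-c)^2 .
\end{equation}
We begin with constant $\tau$. The functions $Eb(E)$ and $x$ both increase
strictly with $E$, so Chebyshev's inequality with the weight $u$ gives
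$\av{yb}\av{y^2}<\av{u}\av{ybx}$. By Eq.~(\ref{parts}), $\av{yb}=3T$ and
$\av{ybx}=5Tc$, whence $3\av{y^2}<5c\av{u}$. From $x-c=E^2-\av{E^2}$ one finds
$m^2\av{(x-c)^2/E^2}=\av{E^2}(\av{y^2}-c\av{u})$. Consequently,
\begin{equation}\label{Q0}
 \av{Q/E^2}=\av{E^2}\left(5c\av{u}-3\av{y^2}\right)>0 .
\end{equation}

Now let $\tau\propto E^\gamma$ with $0\le\gamma\le2$. We have $Q(0)<0<Q(c)$,
and the leading coefficient of $Q$ is $2c-3m^2$. If $2c\ge3m^2$, then $Q$
changes sign at a single point $x_1>0$. Since $\tau$ does not decrease,
$\av{\tau Q/E^2}\ge\tau|_{x_1}\av{Q/E^2}>0$.

If $2c<3m^2$, then $Q$ has the signs $-,+,-$. Let $t_0+t_1E^2$ agree with
$\tau$ at the two zeros of $Q$. As a function of $E^2>0$, $\tau$ is positive,
non-decreasing and concave. Hence $t_0,t_1\ge0$ and
$(\tau-t_0-t_1E^2)\,Q\ge0$. In view of Eq.~(\ref{Q0}), it remains to show that
$\av{Q}>0$. Since $e^zK_2(z)$ decreases, $w_k\le w_1e^{-(k-1)z}$ and thus
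$w_1\ge1-e^{-z}$. Keeping only the term $k=1$ of Eq.~(\ref{mix}) and using
Eqs.~(\ref{boltz}) and~(\ref{heat}), we get
\begin{equation}
 c\ge3T^2\,(1-e^{-z})\,(z+\tfrac52).
\end{equation}
For $z\le5/2$ this implies $2c\ge3m^2$, because $1-e^{-z}\ge z/(1+z)$ and
$z^2\le z+5$. In the present case we therefore have $z>5/2$. Then
$e^{-z}(z+\frac52)<\frac12$, so that $c>3T(m+2T)$. Eqs.~(\ref{boltz})
and~(\ref{mix}) also give $\av{x^2}\le15T^2(m^2+2c)$. It follows that
\begin{align}
 \av{Q}&=5m^2c^2-(3m^2-2c)\av{x^2}\nonumber\\
 &\ge5m^2\left\{(c-6T^2)^2-9m^2T^2\right\}+60T^2\,(c^2-3m^2T^2)>0 .
\end{align}
This completes the proof of Eqs.~(\ref{kbounds}) and~(\ref{mainrta}).

We turn to an arbitrary collision term. The definition of $\tau_0$ and
Eq.~(\ref{orth}) give $\zeta\le\tau_0\,(S,S)$. Eq.~(\ref{kbounds}) at constant
$\tau$ states that $(S,S)\le6\Delta^2(1+c/m^2)\,G_\infty$. Together they give
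the right side of Eq.~(\ref{main}).

For the left side we insert a constant trial function in Eq.~(\ref{var}). This
choice is known to be accurate when number changing reactions are
slow~\cite{JY,LuMoore}, and it always provides the inequality
$\zeta\ge\tch\,(S,1)^2/(1_\perp,1_\perp)$. The task is to compare this
expression with $G_\infty$. With $\bar E=\av{E}$ and
$U=\av{(E-\bar E)^2/E}=\bar E^2\av{1/E}-\bar E$, one has
\begin{equation}
 (S,1)=N\Delta\left(\bar E-\av{E^2}\av{1/E}\right)
 =-N\Delta\left(\frac{V}{\bar E}+\frac{\av{E^2}\,U}{\bar E^2}\right).
\end{equation}
The square of a sum of two terms is at least four times their product. With
Eq.~(\ref{tch}) and $\av{E^2}\ge\bar E^2$, this leads to
\begin{equation}\label{zetaU}
 \zeta\ge4N\Delta^2\,\tch\,U\,\av{E^2}/\bar E .
\end{equation}

We bound $U$ and $\av{E^2}/\bar E$ separately. Eq.~(\ref{boltz}) gives
$[(E-\bar E)(y-3\theta)]_\theta=3\theta^2$ and
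$[E(y-3\theta)^2]_\theta=6\theta^2([E]_\theta-\theta/2)$. For $\theta\le T$,
the Cauchy-Schwarz inequality and Eq.~(\ref{heat}) then show that
\begin{equation}
 \left[\frac{(E-\bar E)^2}{E}\right]_\theta\ge
 \frac{3\theta^2}{2\,([E]_\theta-\theta/2)}\ge
 \frac{[y^2]_\theta}{10\,([E]_T-T/2)} .
\end{equation}
Summing over $\theta=T/k$ with the weights $w_k$, we obtain
\begin{equation}\label{U}
 U\ge\frac{\av{y^2}}{10\,([E]_T-T/2)} .
\end{equation}
Next, $[E^2]_\theta\ge[E]_\theta^2$ implies
$\av{E^2}/\bar E\ge\sum_k\rho_k[E]_{T/k}$, with the normalized weights
\begin{equation}
 \rho_k=\frac{w_k[E]_{T/k}}{\bar E}\propto
 \frac1{k^3}\int_{kz}^\infty dt\,t^2\sqrt{t^2-k^2z^2}\,e^{-t}.
\end{equation}
The integral decreases with $k$, so $\rho_k\le\rho_1k^{-3}\le k^{-3}$. By
Eq.~(\ref{heat}), $[E]_{T/k}\ge[E]_T-3T(1-1/k)$. Hence
\begin{equation}\label{E2}
 \frac{\av{E^2}}{\bar E}\ge[E]_T-3T\sum_{k\ge1}\left(k^{-3}-k^{-4}\right)
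 >[E]_T-\frac T2 ,
\end{equation}
because the sum is $1.202\ldots-1.082\ldots<1/6$. Inserting Eqs.~(\ref{U})
and~(\ref{E2}) into Eq.~(\ref{zetaU}) gives
\begin{equation}\label{abs}
 \zeta\ge6\,\Delta^2\,G_\infty\,\tch ,
\end{equation}
which is the left side of Eq.~(\ref{main}). The right side of Eq.~(\ref{abs})
contains only thermodynamic quantities and total inelastic rates. No amount of
elastic scattering can reduce $\zeta$ below it.

These bounds are sharp. Eqs.~(\ref{boltz})--(\ref{mix}) give
$c\le3T(m+4T)$, so that Eq.~(\ref{kbounds}) implies
\begin{equation}
 6<\kappa<6+18/z+72/z^2 .
\end{equation}
By Eq.~(\ref{key}), every $\Delta<1/3$ can be realized at any given $z$ by a
suitable slope $dm/dT$. For $z\to\infty$ at fixed $\Delta$, the two sides of
Eq.~(\ref{mainrta}) merge, and so do those of Eq.~(\ref{main}) at constant
$\tau$. None of the prefactors in Eqs.~(\ref{main})--(\ref{mixrta}) can
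therefore be improved.

In a mixture the source is no longer proportional to $\Delta$. To prove
Eq.~(\ref{mixfull}), we eliminate the individual mass slopes by using the
constants $h_i=1/\av{1/E}_i$ as the trial function. Eq.~(\ref{orth}) and
$\av{1-h_i/E}_i=0$ give
\begin{equation}
 (S,h)=(S,h-E)=-\Delta\,A,\qquad A=\sum_iN_i\av{E(E-h_i)}_i .
\end{equation}
Moreover, $\tch\,(h,Ch)\le(h_\perp,h_\perp)\le(E-h,E-h)\equiv B$. The choice
$\phi=-\frac43\tch\Delta\,h$ in Eq.~(\ref{var}) yields
\begin{equation}\label{mixstep}
 \zeta\ge\tfrac89\,\tch\Delta^2\,(3A-2B)
 =\tfrac89\,\tch\Delta^2\sum_iN_i\av{\omega_i\,(E^2-h_i^2)^2}_i ,
\end{equation}
where $\av{1-h_i/E}_i=0$ was used again and
\begin{equation}
 \omega_i=\frac1{E(E+h_i)}+\frac{2h_i}{E(E+h_i)^2}.
\end{equation}
Sums and products of log-convex functions are log-convex, so $\omega_i$ is
log-convex in $x$. By Eq.~(\ref{moment}), each average in Eq.~(\ref{mixstep})
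exceeds $2/5$ of
\begin{equation}
 \av{\omega_ix^2}_i=\av{y^2}_i+h_i\left\langle\left(1-\frac{h_i}{E}\right)
 \frac{u^2E^3}{(E+h_i)^2}\right\rangle_i\ge\av{y^2}_i .
\end{equation}
The last step is Chebyshev's inequality: both factors increase with $E$, and
the first has zero mean. Thus $\zeta\ge\frac{16}3\Delta^2G_\infty\tch$, which
is Eq.~(\ref{mixfull}).

Some condition on the collision term is indispensable for a lower bound.
According to Eq.~(\ref{kappa}), a relaxation time sharply peaked at $x=c$
makes $\kappa$ arbitrarily small. For gluons, however, a mild monotonicity
condition suffices. Suppose that the product $u\tau$ of squared velocity and
relaxation time does not decrease with momentum. This covers every
non-decreasing $\tau$, and also a constant mean free path. The optimal bound
in this class is
\begin{equation}\label{kstar}
 \frac\zeta\eta\ge\kappa_*\Delta^2,\qquad
 \kappa_*=15\min_{x_0\ge0}
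 \frac{\int_{x_0}^\infty dx\,x^{-1/2}(x-\frac32)^2e^{-x}}
      {\int_{x_0}^\infty dx\,x^{3/2}e^{-x}}\approx3.11 .
\end{equation}
The quotient equals $(6r+4x_0-6)/(3r+4x_0+6)$ with
$r=\sqrt{\pi/x_0}\,e^{x_0}\,{\rm erfc}\sqrt{x_0}$, and its minimum lies at
$x_0\approx1.03$.

To prove Eq.~(\ref{kstar}), choose units with $c=3/2$. Let $x_-<3/2<x_+$ be
the zeros of $P(x)=(x-\frac32)^2-\kappa_*x^2/15$. Since $u\tau$ is a positive
superposition of step functions, it is enough to show that
$I(x_0)=\int_{x_0}^\infty dx\,x^{-1/2}Pg\ge0$ for all $x_0\ge0$. The signs of
$P$ reduce this to $I(x_-)\ge0$. If $g$ is replaced by $e^{-x}$, the
definition of $\kappa_*$ gives $I(x_-)=0$. The function
$H=\Theta(x-x_-)P/x$ thus has zero mean with the weight $x^{1/2}e^{-x}$. It
changes sign once, from negative to positive, so its covariance with $x$ is
positive. Hence $q=H-\lambda(x-\frac32)$ is orthogonal to $1$ and $x$ for some
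$\lambda>0$, and must change sign at least twice. Being positive on $[0,x_-]$
and strictly convex beyond, $q$ has the signs $+,-,+$. Eq.~(\ref{sign}) with
$W=g$ and $\av{x}=3/2$ now gives $I(x_-)\ge0$. The bound is approached for
$z\to\infty$ and $u\tau\to\Theta(x-x_-)$.

We can now address the question raised in Ref.~\cite{BKR}. For $\Delta>0$ and
any $0\le\gamma\le2$, Eq.~(\ref{mainrta}) shows that Buchel's inequality is
reversed unless the mass decreases with temperature:
\begin{equation}\label{reverse}
 dm/dT\ge0\quad\Longrightarrow\quad\zeta/\eta<2\Delta .
\end{equation}
Ref.~\cite{BKR} uses $m^2\propto T^2/L$ with $L=\ln\{4.3\,(T/T_c-0.73)\}$.
There $\Delta>0$, and $dm/dT\ge0$ means $2L\ge T/(T-0.73\,T_c)$, which holds
for $T\ge1.4\,T_c$. No exponent in this range can restore Eq.~(\ref{buchel})
at those temperatures. Slow chemical equilibration can: by Eq.~(\ref{main}),
Eq.~(\ref{buchel}) holds whenever $\tch\ge\tau_\eta/(3\Delta)$.

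Eq.~(\ref{factor}) also clarifies the two regimes reported in Ref.~\cite{BKR}.
The fit $\zeta/\eta=3.78\,\Delta-0.305$ for $0.17\le\Delta\le0.3$ corresponds
to a drift of $\kappa$ from $11.7$ to $9.2$ as $z$ grows towards $T_c$. For
$z\to0$, on the other hand, $c\to4\pi^2T^2/5$ and the denominator of
Eq.~(\ref{kappa}) has a finite, non-zero limit. At soft momenta
$g\simeq T^2/E^2$, and the numerator contains
$c^2T^2\int dp\,p^2E^{\gamma-4}$. Thus $\kappa$ grows like $z^{\gamma-1}$ for
$0\le\gamma<1$ and like $\ln(1/z)$ for $\gamma=1$, while it stays finite for
$\gamma>1$. At $\gamma=0$ one finds $\kappa\simeq9\pi/z$, in agreement with
Refs.~\cite{Czajka,Dash}. The value $15$ is therefore passed at an
intermediate mass and is not the high temperature limit of that model.

Finally, one may ask whether another function $m(T)$ could produce a linear
law that persists as conformality is approached. Let $C$ depend on temperature
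only through $z$ and an overall rate, with momenta measured in units of $T$.
Then $\kappa$ and $\hat c=c/T^2$ are functions of $z$ alone. Since
$m^2-a=-T^2z\,dz/d\ln T$, Eq.~(\ref{key}) becomes
$\Delta=-(z/\hat c)\,dz/d\ln s$. Eq.~(\ref{factor}) then gives the sum rule
\begin{equation}\label{sumrule}
 \int_{T_1}^{T_2}\frac{\zeta}{\eta\,\Delta}\,d\ln s
 =\int_{z(T_2)}^{z(T_1)}\frac{\kappa(z)}{\hat c(z)}\,z\,dz ,
\end{equation}
whose right side depends only on the end points. Suppose that $\Delta>0$ for
all $T>T_1$, so that $z$ decreases and $s$ grows without limit. The right side
stays bounded as $T_2\to\infty$ whenever $z\kappa(z)$ is integrable at $z=0$,
as it is for every $\gamma\ge0$. For any constant $\alpha>0$, the inequality
$\zeta/\eta\ge\alpha\Delta$ can then hold only on a set of finite length in
$\ln s$. In such a quasigluon plasma a linear regime is necessarily transient,
whatever the thermal mass.

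\section{Conclusion}

We have derived sharp upper and lower bounds on the bulk to shear viscosity
ratio of the quasigluon plasma, valid at all temperatures and for all thermal
masses. For $\tau\propto E^\gamma$ with $0\le\gamma\le2$ they involve only the
sound velocity and the slope of the mass, Eq.~(\ref{mainrta}). For an
arbitrary collision term they take the form of Eq.~(\ref{main}). In
particular, $\zeta/\eta\ge6\Delta^2$ holds whenever the gluon number relaxes
no faster than the shear stress. The same bound holds with quarks for power
law relaxation times with $\gamma_i\le2$. Eqs.~(\ref{reverse})
and~(\ref{sumrule}) limit the extent to which the quasiparticle model can
reproduce holographic behaviour.

These are statements about kinetic theory with momentum independent masses at
vanishing chemical potentials. They do not establish that this theory
describes QCD near $T_c$. The ratios of times in Eq.~(\ref{main}) must be
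computed from the interaction, and at very weak coupling, where soft gluons
change their number quickly~\cite{ADM}, the lower bound in terms of $\tch$ is
expected to be far from saturated. We do not claim that the constant $16/3$ in
Eq.~(\ref{mixfull}) is optimal.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Astrophys. J. 168 (1971) 175.
\bibitem{ADM} P.~Arnold, C.~Dogan, G.~D.~Moore, Phys. Rev. D 74 (2006) 085021,
 arXiv:hep-ph/0608012.
\bibitem{Dusling} K.~Dusling, T.~Sch\"afer, Phys. Rev. C 85 (2012) 044909,
 arXiv:1109.5181.
\bibitem{Buchel08} A.~Buchel, Phys. Lett. B 663 (2008) 286.
\bibitem{Buchel12} A.~Buchel, Phys. Rev. D 85 (2012) 066004.
\bibitem{BKR} M.~Bluhm, B.~K\"ampfer, K.~Redlich, Phys. Lett. B 709 (2012) 77,
 arXiv:1101.3072.
\bibitem{MS} V.~Mykhaylova, C.~Sasaki, Phys. Rev. D 103 (2021) 014007,
 arXiv:2007.06846.
\bibitem{Dash} D.~Dash, S.~Bhadury, S.~Jaiswal, A.~Jaiswal, Phys. Lett. B 831
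 (2022) 137202, arXiv:2112.14581.
\bibitem{Rocha} G.~S.~Rocha, M.~N.~Ferreira, G.~S.~Denicol, J.~Noronha,
 Phys. Rev. D 106 (2022) 036022, arXiv:2203.15571.
\bibitem{Mukherjee} A.~Mukherjee, S.~Bhadury, P.~Singha, arXiv:2504.11572.
\bibitem{Czajka} A.~Czajka, S.~Hauksson, C.~Shen, S.~Jeon, C.~Gale,
 Phys. Rev. C 97 (2018) 044914, arXiv:1712.05905.
\bibitem{JY} S.~Jeon, Phys. Rev. D 52 (1995) 3591;
 S.~Jeon, L.~G.~Yaffe, Phys. Rev. D 53 (1996) 5799.
\bibitem{LuMoore} E.~Lu, G.~D.~Moore, Phys. Rev. C 83 (2011) 044901.
\bibitem{Gavassino} L.~Gavassino, arXiv:2607.10148.
\bibitem{CK} P.~Chakraborty, J.~I.~Kapusta, Phys. Rev. C 83 (2011) 014906.
\bibitem{QPM} A.~Peshier, B.~K\"ampfer, O.~P.~Pavlenko, G.~Soff,
 Phys. Rev. D 54 (1996) 2399.
\bibitem{Karlin} S.~Karlin, F.~Proschan, R.~E.~Barlow, Pacific J. Math. 11
 (1961) 1023.
\end{thebibliography}

\end{document}
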